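\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of Gamal's theorem]{A short proof of Gamal's theorem on cyclic polynomially bounded operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 47A60; Secondary 47A65, 47A16.}

\keywords{Polynomially bounded operator, similarity to a contraction, quasisimilarity, Blaschke product, model space}

\begin{abstract}
Gamal' proved that a polynomially bounded operator may fail to be similar to a contraction even when it is quasisimilar to a compressed shift $T_B$ and the two quasiaffinities multiply to an outer function of $T_B$. We give a short elementary proof, with the outer function $1-z$. Cauchy's formula allows us to replace Pisier's nilpotent matrices by matrices with simple spectrum. The quasiaffinities are then given by evaluation and Lagrange interpolation at the zeros of $B$.
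\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a bounded operator on a complex Hilbert space, let $\mathbb D$ be the open unit disk, and let $\mathbb T$ be its boundary. For a polynomial $Q(z)=\sum_k Q_kz^k$ whose coefficients are square matrices of a common size, write
$$Q(T)=\sum_k Q_k\otimes T^k,\qquad \|Q\|_\infty=\sup_{z\in\mathbb D}\|Q(z)\|.$$
Denote by $M_{cpb}(T)$ the supremum of $\|Q(T)\|$ over all such $Q$ with $\|Q\|_\infty\leq1$, and by $M_{pb}(T)$ the same supremum over scalar polynomials. One says that $T$ is {\it polynomially bounded} when $M_{pb}(T)<\infty$. Von Neumann's inequality for matrix polynomials, a consequence of Sz.-Nagy's dilation theorem, states that $M_{cpb}(T)\leq 1$ whenever $\|T\|\leq1$ (see [Pa]). Hence $M_{cpb}(T)<\infty$ for every $T$ similar to a contraction.

Solving a problem of Halmos [H], Pisier [Pi] found a polynomially bounded operator with $M_{cpb}(T)=\infty$. Gamal' showed that such an operator can be cyclic. Her main theorem [G1, Theorem 7.1] provides a polynomially bounded operator $T$ not similar to a contraction, a Blaschke product $B$ with zeros in $(0,1)$, an outer function $g\in H^\infty$, and quasiaffinities $X$, $Y$ satisfying
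$$XT=T_BX,\qquad YT_B=TY,\qquad XY=g(T_B).$$
Here a {\it quasiaffinity} is a bounded injective operator with dense range, and $T_B$ is the compression of the shift $S\colon f\mapsto zf$ of the Hardy space $H^2$ to $\mathcal K_B=H^2\ominus BH^2$. From this theorem, and in particular from the fact that $g$ is outer, she derived examples quasisimilar to the unilateral and bilateral shifts [G1, Section 2].

Our aim is a short proof of Gamal's theorem. We obtain it as Theorem \ref{main}, with $g(z)=1-z$ and with all zeros of $B$ simple.

The plan of the construction is due to Gamal': perturb Pisier's nilpotent matrices, move their spectra one after another towards $1$ by automorphisms of $\mathbb D$, take the direct sum, and let the decay of $g$ at $1$ compensate for the growing similarity constants. A variant of her construction is given in [G2]. Badea [B, Section 5] uses the same kind of direct sum to obtain a polynomially bounded compact perturbation of the identity that is not similar to a contraction. We depart from [G1] in two places.

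First, the perturbation in [G1, Sections 4--6] is adapted to the tensor and Hankel structure of Pisier's matrices. It is estimated by computing all its powers, and it leaves large Jordan blocks. We observe that {\it every} sufficiently small perturbation is admissible (Lemma \ref{perturb}), so all eigenvalues can be made simple. Derivatives then need not be interpolated, and $g$ need not vanish to infinite order.

Second, the quasiaffinities in [G1, Sections 3 and 7] are obtained from the description of the commutant of a compressed shift, Nehari's theorem, and the theorem on Riesz bases of model spaces under the generalized Carleson condition. We use none of these. The $H^2$-norms of the Lagrange interpolation functions of a finite set tend to zero as the set is moved towards $1$, while the eigenvectors of the corresponding matrix do not move at all. So $X$ and $Y$ can be written down as absolutely convergent series.

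The automorphisms we use are
$$\varphi_t(z)=\frac{z+t}{1+tz},\qquad -1<t<1.$$
If $t>0$, then $\varphi_t$ maps $(0,1)$ onto $(t,1)$. We record two standard facts, which also underlie [G1].

\begin{proposition}\label{basic}
Let $M$ stand for either $M_{pb}$ or $M_{cpb}$.

{\rm (i)} If $A$ is a matrix with spectrum in $\mathbb D$, then $M(\varphi_t(A))=M(A)$.

{\rm (ii)} If $\sup_N\|T_N\|<\infty$, then $M(\bigoplus_NT_N)=\sup_NM(T_N)$.
\end{proposition}

\begin{proof}
The Taylor series of $Q\circ\varphi_t$ converges uniformly on $\overline{\mathbb D}$, and at $A$ it converges to $Q(\varphi_t(A))$. Since $\|Q\circ\varphi_t\|_\infty=\|Q\|_\infty$, we get $M(\varphi_t(A))\leq M(A)$. The inverse map $\varphi_{-t}$ gives the opposite inequality. Part (ii) holds because $\|Q(\bigoplus_NT_N)\|=\sup_N\|Q(T_N)\|$.
\end{proof}

Section 2 chooses the zeros of $B$. Section 3 concerns Pisier's matrices, which are quoted in [G1] from [Pi] and [DP]. We include a proof of their properties, so that the whole argument rests on textbook facts; a reader who knows them can skip that section. The matrices are perturbed in Section 4, and the theorem is proved in Section 5.

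\section{Preliminaries: Lagrange interpolation in $\mathcal K_B$}

For $\lambda,\mu\in(0,1)$ let
$$b_\lambda(z)=\frac{\lambda-z}{1-\lambda z},\qquad k_\lambda(z)=\frac1{1-\lambda z},\qquad \rho(\lambda,\mu)=|b_\mu(\lambda)|.$$
Then $\langle f,k_\lambda\rangle=f(\lambda)$ for $f\in H^2$, and $\|k_\lambda\|=(1-\lambda^2)^{-1/2}$. The pseudohyperbolic distance $\rho$ is symmetric, less than $1$, and invariant under the maps $\varphi_t$. For fixed $\mu$ it tends to $1$ as $\lambda\to1$.

\begin{lemma}\label{zeros}
For $N\geq1$, let $E_N\subset(0,1)$ be a finite set and let $c_N\geq1$. There are $t_N\in(0,1)$ such that the sets $\Lambda_N=\varphi_{t_N}(E_N)$ are pairwise disjoint and their union $\Lambda$ has the following properties.

{\rm (i)} $\sum_{\lambda\in\Lambda}(1-\lambda^2)^{1/2}<\infty$. In particular, the Blaschke product $B=\prod_{\lambda\in\Lambda}b_\lambda$ converges.

{\rm (ii)} There are functions $L_\lambda\in\mathcal K_B$, $\lambda\in\Lambda$, such that $L_\lambda(\lambda)=1$, $L_\lambda=0$ on $\Lambda\setminus\{\lambda\}$, and
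$$\sum_{N\geq1}c_N\sum_{\lambda\in\Lambda_N}\|L_\lambda\|<\infty.$$
\end{lemma}

\begin{proof}
Let $\delta_N\in(0,1]$ be the product of $\rho(\lambda,\mu)$ over all unordered pairs of distinct points of $E_N$. The same product for $\Lambda_N$ equals $\delta_N$, whatever $t_N$ is. Choose $t_1,t_2,\ldots$ in turn, taking $t_N$ so close to $1$ that
\begin{equation}\label{choice}
\sum_{\lambda\in\Lambda_N}(1-\lambda^2)^{1/2}\leq\frac{\delta_N}{2^Nc_N},\qquad
\prod_{\lambda\in\Lambda_N}\ \prod_{\mu\in\Lambda_1\cup\dots\cup\Lambda_{N-1}}\rho(\lambda,\mu)\geq2^{-2^{-N}}.
\end{equation}
The first inequality gives (i). The second shows that the $\Lambda_N$ are disjoint, and that the product of $\rho(\lambda,\mu)$ over all unordered pairs of points from different sets $\Lambda_N$ is at least $1/2$. Writing $B_\lambda=B/b_\lambda$, we therefore have
$$|B_\lambda(\lambda)|=\prod_{\mu\in\Lambda\setminus\{\lambda\}}\rho(\lambda,\mu)\geq\frac{\delta_N}2,\qquad\lambda\in\Lambda_N.$$
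The function $L_\lambda=(1-\lambda^2)B_\lambda k_\lambda/B_\lambda(\lambda)$ takes the required values on $\Lambda$. It lies in $\mathcal K_B$, because $\langle Bf,B_\lambda k_\lambda\rangle=\langle b_\lambda f,k_\lambda\rangle=0$ for $f\in H^2$. Finally,
$$\|L_\lambda\|=\frac{(1-\lambda^2)^{1/2}}{|B_\lambda(\lambda)|}\leq\frac2{\delta_N}(1-\lambda^2)^{1/2},\qquad\lambda\in\Lambda_N,$$
so by \eqref{choice} the sum in (ii) is at most $2$.
\end{proof}

\section{Preliminaries: Pisier's nilpotent matrices}

The result of this section is known. The matrices are those of Pisier [Pi], in the form given by Davidson and Paulsen [DP]. The proof is an arrangement of ideas from these two papers; see also McCarthy [M].

\begin{theorem}[Pisier]\label{pisier}
There are nilpotent matrices $R$ with $M_{pb}(R)\leq3$ and $M_{cpb}(R)$ arbitrarily large.
\end{theorem}

\begin{proof}
Fix $m\geq1$ and let $d=2^{m+1}$. The $d\times d$ matrices
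$$C_n=\begin{pmatrix}1&0\\0&-1\end{pmatrix}^{\otimes n}\otimes\begin{pmatrix}0&1\\1&0\end{pmatrix}\otimes\begin{pmatrix}1&0\\0&1\end{pmatrix}^{\otimes(m-n)},\qquad0\leq n\leq m,$$
are real, symmetric and orthogonal, and they anticommute. Thus any combination $C=\sum_n\gamma_nC_n$ with $\gamma_n\in\mathbb C$ satisfies $C^*C+CC^*=2\sum_n|\gamma_n|^2I$, whence
\begin{equation}\label{car}
\Bigl\|\sum_n\gamma_nC_n\Bigr\|^2\leq2\sum_n|\gamma_n|^2.
\end{equation}
Let $C_n=0$ for $n>m$, and let $a_n=\bigl((n+1)(n+2)(n+3)\bigr)^{-1/2}$. By telescoping,
\begin{equation}\label{tail}
2\sum_{n\geq k}a_n^2=\frac1{(k+1)(k+2)}.
\end{equation}
On $(\mathbb C^d)^{m+1}$ consider the shift $J(x_0,\ldots,x_m)=(0,x_0,\ldots,x_{m-1})$ and the block Hankel matrix $\Gamma=[a_{i+j}C_{i+j}]_{i,j=0}^m$. We have $J^{*k}\Gamma=\Gamma J^k=[a_{i+j+k}C_{i+j+k}]_{i,j=0}^m$. Hence the nilpotent matrix
$$R=\begin{pmatrix}J^*&\Gamma\\0&J\end{pmatrix}\quad\text{satisfies}\quad p(R)=\begin{pmatrix}p(J^*)&\Gamma p'(J)\\0&p(J)\end{pmatrix}$$
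for all scalar polynomials $p$.

\smallskip
{\it Upper bound for $M_{pb}(R)$.} As $J$ is a contraction, it suffices to show that $|\langle\Gamma p'(J)x,y\rangle|\leq2\|p\|_\infty$ for unit vectors $x$, $y$. Put $x(z)=\sum_jx_jz^j$, $y(z)=\sum_iy_iz^i$, and
$$F_n(z)=\langle C_nx(z),y(\overline z)\rangle=\sum_{i,j}\langle C_nx_j,y_i\rangle z^{i+j}.$$
With hats denoting Taylor coefficients, the formula for $\Gamma J^k$ gives
\begin{equation}\label{form}
\langle\Gamma p'(J)x,y\rangle=\sum_na_n\widehat{p'F_n}(n).
\end{equation}
By the Fej\'er--Riesz theorem, the nonnegative trigonometric polynomial $\|x(z)\|^2$ equals $|u(z)|^2$ on $\mathbb T$ for some polynomial $u$ without zeros in $\mathbb D$. Put $v_n=F_n/u$. Taking $\gamma_n=\overline{F_n(z)}$ in \eqref{car}, we find
$$\sum_n|F_n(z)|^2\leq2|u(z)|^2\|y(\overline z)\|^2,\qquad z\in\mathbb T.$$
So the rational functions $v_n$ have no poles in $\overline{\mathbb D}$, and in $H^2$ we have $\|u\|=1$ and $\sum_n\|v_n\|^2\leq2$.

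For a polynomial $h$, and with $\sigma$ the normalized area measure on $\mathbb D$, let
$$\|h\|_*^2=\int_{\mathbb D}|h(z)|^2(1-|z|^2)\,d\sigma(z)=\sum_k\frac{|\widehat h(k)|^2}{(k+1)(k+2)}.$$
The integral shows that $\|ph\|_*\leq\|p\|_\infty\|h\|_*$, and the sum shows that $\|h'\|_*\leq\|h\|$. Now take $h=p'u=(pu)'-pu'$. Then $\|h\|_*\leq2\|p\|_\infty$ and $p'F_n=hv_n$. By \eqref{form}, the Cauchy--Schwarz inequality (twice) and \eqref{tail},
\begin{align*}
|\langle\Gamma p'(J)x,y\rangle|&\leq\sum_na_n\|v_n\|\Bigl(\sum_{k\leq n}|\widehat h(k)|^2\Bigr)^{1/2}\\
&\leq\Bigl(2\sum_na_n^2\sum_{k\leq n}|\widehat h(k)|^2\Bigr)^{1/2}\leq\|h\|_*\leq2\|p\|_\infty.
\end{align*}

{\it Lower bound for $M_{cpb}(R)$.} Let
$$Q(z)=\sum_{n=0}^m(n+1)a_nC_nz^{n+1},\qquad s=\sum_{n=0}^m(n+1)^2a_n^2.$$
By \eqref{car}, $\|Q\|_\infty\leq(2s)^{1/2}$. The upper right corner of $R^{n+1}$ is $(n+1)\Gamma J^n$, and its $(0,0)$ entry is $(n+1)a_nC_n$. Thus one of the blocks of $Q(R)$ is $\sum_{n=0}^m(n+1)^2a_n^2\,C_n\otimes C_n$. Since $C_n$ is real orthogonal, $C_n\otimes C_n$ fixes $\sum_i\xi_i\otimes\xi_i$, where $(\xi_i)$ is the standard basis of $\mathbb C^d$. So this block has the eigenvalue $s$, and $M_{cpb}(R)\geq(s/2)^{1/2}$. Finally, $s\to\infty$ as $m\to\infty$, because $(n+1)^2a_n^2\sim1/n$.
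\end{proof}

\section{Perturbation of nilpotent matrices}

\begin{lemma}\label{perturb}
For every nilpotent matrix $R$ there is a matrix $A$ whose eigenvalues are simple and lie in $(0,1)$, and for which
$$M_{pb}(A)\leq M_{pb}(R)+1,\qquad M_{cpb}(A)\geq M_{cpb}(R)-1.$$
\end{lemma}

\begin{proof}
Take an orthonormal basis in which $R$ is strictly upper triangular, and put $A=R+\varepsilon\operatorname{diag}(1,2,\ldots,r)$, where $r$ is the size of $R$. For small $\varepsilon>0$ the eigenvalues $\varepsilon,2\varepsilon,\ldots,r\varepsilon$ of $A$ lie in $(0,1)$, and $\|(z-A)^{-1}-(z-R)^{-1}\|\leq1$ for all $z\in\mathbb T$. Cauchy's formula
$$Q(A)-Q(R)=\frac1{2\pi i}\int_{\mathbb T}Q(z)\otimes\bigl((z-A)^{-1}-(z-R)^{-1}\bigr)\,dz$$
then gives $\|Q(A)-Q(R)\|\leq\|Q\|_\infty$ for matrix polynomials $Q$ of every size. Both inequalities follow.
\end{proof}

\section{The construction of quasiaffinities with product $I-T_B$}

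\begin{theorem}\label{main}
Let $g$ be the outer function $1-z$. There are a polynomially bounded operator $T$ on a separable Hilbert space $\mathcal H$, a Blaschke product $B$ with simple zeros in $(0,1)$, and quasiaffinities $X\colon\mathcal H\to\mathcal K_B$ and $Y\colon\mathcal K_B\to\mathcal H$, such that $T$ is not similar to a contraction and
\begin{equation}\label{relations}
XT=T_BX,\qquad YT_B=TY,\qquad XY=g(T_B)=I-T_B.
\end{equation}
\end{theorem}

\begin{proof}
Theorem \ref{pisier} and Lemma \ref{perturb} give, for each $N\geq1$, an operator $A_N$ on a finite dimensional Hilbert space $\mathcal H_N$, with simple spectrum $E_N\subset(0,1)$, such that $M_{pb}(A_N)\leq4$ and $M_{cpb}(A_N)\geq N$. Fix a basis of $\mathcal H_N$ consisting of unit eigenvectors of $A_N$, and let $c_N\geq1$ bound the norms of its coordinate functionals. Apply Lemma \ref{zeros} to the sets $E_N$ and the numbers $c_N$, keep its notation, and put
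$$\mathcal H=\bigoplus_N\mathcal H_N,\qquad T=\bigoplus_N\varphi_{t_N}(A_N).$$
By Proposition \ref{basic}, the summands have norm at most $4$, $M_{pb}(T)\leq4$, and $M_{cpb}(T)=\infty$. So $T$ is polynomially bounded and is not similar to a contraction.

The basis chosen in $\mathcal H_N$ also diagonalizes $\varphi_{t_N}(A_N)$. Label it $(e_\lambda)_{\lambda\in\Lambda_N}$, so that $Te_\lambda=\lambda e_\lambda$. For $x\in\mathcal H$ write the component of $x$ in $\mathcal H_N$ as $\sum_{\lambda\in\Lambda_N}x_\lambda e_\lambda$. Define
\begin{equation}\label{XY}
Xx=\sum_{\lambda\in\Lambda}x_\lambda L_\lambda\quad(x\in\mathcal H),\qquad
Yf=\sum_{\lambda\in\Lambda}(1-\lambda)f(\lambda)e_\lambda\quad(f\in\mathcal K_B).
\end{equation}
For $\lambda\in\Lambda_N$ we have
$$|x_\lambda|\leq c_N\|x\|,\qquad(1-\lambda)|f(\lambda)|\leq(1-\lambda)\|k_\lambda\|\|f\|\leq(1-\lambda^2)^{1/2}\|f\|.$$
By Lemma \ref{zeros}, both series converge absolutely, and $X$ and $Y$ are bounded.

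A vector $x\in\mathcal H$ is determined by the numbers $x_\lambda$. A function $f\in\mathcal K_B$ is determined by the numbers $f(\lambda)$, because an $H^2$ function vanishing on $\Lambda$ belongs to $BH^2$. In these coordinates,
\begin{align*}
(Tx)_\lambda&=\lambda x_\lambda,&(T_Bf)(\lambda)&=\lambda f(\lambda),\\
(Xx)(\lambda)&=x_\lambda,&(Yf)_\lambda&=(1-\lambda)f(\lambda);
\end{align*}
the formula for $T_B$ holds since $Sf-T_Bf\in BH^2$. These four formulas prove \eqref{relations} and show that $X$ and $Y$ are injective.

The range of $Y$ is dense, as it contains all the vectors $YL_\lambda=(1-\lambda)e_\lambda$. The range of $X$ contains that of $XY=I-T_B$. If $f\in\mathcal K_B$ is orthogonal to it, then $f=T_B^*f=S^*f$. All Taylor coefficients of $f$ are then equal, so $f=0$. Thus the range of $X$ is dense as well.
\end{proof}

\begin{remark}
The projection of the constant $1$ onto $\mathcal K_B$ is cyclic for $T_B$, so its image under $Y$ is cyclic for $T$. Moreover, $I-T=YX$ is of trace class, because \eqref{XY} expresses $X$ as a sum of rank one operators with summable norms.
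\end{remark}

\begin{remark}
The same $T$, $B$ and $X$ serve for every outer $g\in H^\infty$ such that $g(r)=O(1-r)$ as $r\to1-$. Indeed, replace $1-\lambda$ by $g(\lambda)$ in the definition of $Y$. The series still converges absolutely, $g(\lambda)\neq0$, and $(g(T_B)f)(\lambda)=g(\lambda)f(\lambda)$, so the arguments concerning $Y$ apply unchanged. This covers the functions $\exp\bigl(-(\frac{1+z}{1-z})^\alpha\bigr)$, $0<\alpha<1$, used in [G1].
\end{remark}

\section*{References}

[B] C. Badea, Transfer of similarity to Hilbert space contractions through inner functions: a proof of Douglas's conjecture, arXiv:2611.01703.

[DP] K. R. Davidson and V. I. Paulsen, Polynomially bounded operators, {\it J. Reine Angew. Math.}, {\bf 487} (1997), 153--170.

[G1] M. F. Gamal', Examples of cyclic polynomially bounded operators that are not similar to contractions, arXiv:2412.14130.

[G2] M. F. Gamal', Examples of cyclic polynomially bounded operators that are not similar to contractions, II, arXiv:1803.03626.

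[H] P. R. Halmos, Ten problems in Hilbert space, {\it Bull. Amer. Math. Soc.}, {\bf 76} (1970), 887--933.

[M] J. E. McCarthy, On Pisier's construction of a polynomially bounded operator not similar to a contraction, arXiv:math/9603212.

[Pa] V. I. Paulsen, {\it Completely bounded maps and operator algebras}, Cambridge University Press, Cambridge, 2002.

[Pi] G. Pisier, A polynomially bounded operator on Hilbert space which is not similar to a contraction, {\it J. Amer. Math. Soc.}, {\bf 10} (1997), 351--369.

\end{document}
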